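\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Semistable kernel bundles and rational curves]
{The semistability algorithm for kernel bundles from an elementary point of view}
\author{Claude}
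\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, valid in every characteristic, that the algorithm of
A. Kaid and R. Kasprowitz decides the semistability of kernel bundles on
$\PP^N$. The theorem that exterior powers preserve semistability, on which the
original proof rests, is not used but comes out as a corollary. Instead we show,
by counting unknowns and linear equations, that a semistable bundle splits on
the generic rational curve of degree $t$ into line bundles whose degrees differ
by $O(\sqrt t)$. We also verify by hand the stability of the syzygy bundle of
five generic quadrics on $\PP^2$.
\end{abstract}

\maketitle

Mathematics Subject Classification (2020): primary: 14J60; secondary: 14Q15, 13D02

Keywords: Semistable vector bundle, kernel bundle, Hoppe's criterion, rational curve

\section{Introduction}

Slope semistability is a condition on all subsheaves of a vector bundle, and so
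its definition does not tell us how to test it. A. Kaid and R. Kasprowitz
\cite{KK} turned it into a finite computation for a large class of bundles on
projective space. Let $K$ be an algebraically closed field of any
characteristic, $N\geq 2$ and $R=K[X_0,\dots,X_N]$. A \emph{kernel bundle} on
$\PP^N$ is a vector bundle $\shE$ given by an exact sequence
\begin{equation}\label{presentation}
0\lto\shE\lto\bigoplus_{i=1}^n\OO(a_i)\stackrel{\shM}{\lto}
\bigoplus_{j=1}^m\OO(b_j)\lto 0,\qquad a_1\geq\dots\geq a_n,
\end{equation}
where $\shM=(f_{ji})$ is a matrix of forms of degrees $b_j-a_i$. For a subset
$I=\{i_1<\dots<i_q\}$ of $\{1,\dots,n\}$ put $a_I=\sum_{i\in I}a_i$, and define
a map of graded free modules by
\[
\shM_q\colon\bigoplus_{|I|=q}R(a_I)\lto\bigoplus_{|J|=q-1,\ j}R(a_J+b_j),\qquad
\varepsilon_I\longmapsto\sum_{k,j}(-1)^{k-1}f_{ji_k}\,
\varepsilon_{I\setminus\{i_k\},\,j}.
\]
The main result of \cite{KK} is the semistability algorithm
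\cite[Algorithm 4.6]{KK}. Its correctness is the following theorem, whose first
part is named after H. J. Hoppe \cite{Hoppe}.

\begin{theorem}[Kaid--Kasprowitz]\label{main}
Let $\shE$ be a vector bundle of rank $r\geq1$ and slope $\mu$ on $\PP^N$. For
$0\leq q\leq r$ let $\alpha_q$ be the least integer $k$ with
$\Gamma(\PP^N,(\ext q\shE)(k))\neq0$.
\begin{enumerate}
\item $\shE$ is semistable if and only if $\alpha_q\geq-q\mu$ for $1\leq q<r$.
If all these inequalities are strict, then $\shE$ is stable.
\item If $\shE$ is given by \eqref{presentation} and $1\leq q\leq r$, then
$\alpha_q$ is the initial degree of the graded module $\ker\shM_q$.
\item If moreover no entry of $\shM$ is a nonzero constant, then $\shE$ is
semistable if and only if $a_n\geq\mu$ and $\alpha_q\geq-q\mu$ for
$1\leq q\leq r-2$.
\end{enumerate}
\end{theorem}

The whole difficulty lies in the implication ``only if'' of (1). A section of
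an exterior power need not be decomposable, so it need not come from a subsheaf
of $\shE$. In \cite{KK}, as in the earlier characteristic $0$ versions
\cite{BS,Brenner}, this step is covered by the theorem that exterior powers of
semistable bundles are semistable. In characteristic $0$ the proof of that
theorem in \cite[Sections 3.1 and 3.2]{HL} combines a Grauert--M\"ulich theorem
with finite coverings and the theory of ample bundles on curves. In
characteristic $p$ one first shows that Frobenius pull-backs stay semistable on
$\PP^N$ \cite[Theorem 2.1]{MR}. Then one applies the theorem of S. Ramanan and
A. Ramanathan \cite[Theorem 3.23]{RR}, which is built on geometric invariant
theory and the instability flag of Kempf and Rousseau; see also
\cite[Theorem 6.1]{Langer}. The recent exposition \cite{JLR} follows these
sources, and the recent adelic version \cite{CY} also works with instability
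filtrations.

Our proof uses none of this and does not distinguish between characteristics.
Besides basic sheaf theory it needs the splitting of vector bundles on $\PP^1$,
unique factorization of polynomials and the Pl\"ucker relations. We pull $\shE$
back to a rational curve of large degree $t$, where it splits and its exterior
powers can be read off. The closest earlier result known to us is the following
form of the Grauert--M\"ulich theorem, which we quote only for comparison.

\begin{theorem}[Patel--Riedl--Tseng]\label{prt}
Let $\shE$ be a semistable vector bundle on $\PP^N_{\mathbb C}$. In the ordered
splitting type of $\shE$ on a general rational curve of given degree,
consecutive terms differ by at most $1$.
\end{theorem}

\begin{proof}
This is a special case of \cite[Proposition 3.1]{PRT}.
\end{proof}

That theorem is proved by differentiating a map to a Grassmann bundle, and it
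is false in characteristic $p$ (Example \ref{frobenius}). In that setting
L. Ein \cite{Ein} and A. Langer \cite{Langer} control restrictions to general
linear subspaces by means of Chern classes. For our purpose any bound $o(t)$ on
the gaps is enough, and the bound $O(\sqrt t)$ can be had from linear algebra.
The plan of restricting to curves with an error that vanishes in a limit goes
back to M. Maruyama \cite{Maruyama}; compare \cite[Section 3.2]{HL}. Our
contribution is the descent argument of Lemma \ref{descent}. It is specific to
projective space, as is Theorem \ref{main}.
\medskip

Section \ref{background} recalls how subsheaves correspond to decomposable
sections. Section \ref{curves} contains the estimate on rational curves, and in
Section \ref{correctness} we deduce Theorem \ref{main}.
\medskip

Section \ref{quadrics} is a supplement. It treats without a computer the
application to five quadrics given in \cite[Section 8]{KK}.

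\section{Background -- subsheaves and decomposable sections}\label{background}

The slope of a nonzero torsion-free sheaf $\shF$ on $\PP^N$ is
$\mu(\shF)=\deg\shF/\rk\shF$. A vector bundle $\shE$ is \emph{semistable}
(\emph{stable}) if $\mu(\shF)\leq\mu(\shE)$ (respectively $<$) for all coherent
subsheaves with $0<\rk\shF<\rk\shE$. A \emph{subbundle} is a subsheaf which is
locally a direct summand. Since $\shE^*(k)$ is globally generated for $k\gg0$,
the bundle $\shE(-k)$ is then a subbundle of a trivial bundle.

An element of an exterior power of a vector space is \emph{decomposable} if it
has the form $v_1\wedge\dots\wedge v_q$. Over every field this property is
characterized by the Pl\"ucker relations, which are quadratic forms with
integer coefficients. If $V'\subseteq V$ is a subspace, an element of
$\ext qV'$ which is decomposable in $\ext qV$ is decomposable in $\ext qV'$, as
one sees by projecting $V$ onto $V'$. We call a section of $(\ext q\shE)(k)$
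decomposable if its value at the generic point is.

\begin{lemma}\label{dictionary}
Let $1\leq q\leq\rk\shE$. The vector bundle $\shE$ has a subsheaf of rank $q$
and degree at least $-k$ if and only if $(\ext q\shE)(k)$ has a nonzero
decomposable section.
\end{lemma}

\begin{proof}
Saturation does not lower the degree, and the saturated subsheaves $\shF$ of
rank $q$ correspond to the $q$-dimensional subspaces $V$ of the generic fiber.
Outside a closed set of codimension at least $2$ such an $\shF$ is a subbundle,
and there $\ext q\shF\cong\OO(\deg\shF)$ is a line subbundle of $\ext q\shE$.
Sections of vector bundles extend across this set. Hence the sections of
$(\ext q\shE)(k)$ with generic value on the line $\ext qV$ form the space
$\Gamma(\PP^N,\OO(\deg\shF+k))$, which is nonzero exactly for $\deg\shF\geq-k$.
\end{proof}

\section{Vector bundles on the generic rational curve}\label{curves}

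Fix $t\geq1$ and let $u=(u_0,\dots,u_t)$, where each $u_i$ is a vector of $N+1$
indeterminates. The \emph{generic rational curve of degree $t$} is
\[
\gamma(z)=u_0+u_1z+\dots+u_tz^t.
\]
Its components are coprime of degree $t$, so it defines a morphism
$\gamma\colon\PP^1_{K(u)}\to\PP^N$ with $\gamma^*\OO(1)=\OO(t)$. The point
$z=0$ is mapped to the generic point of $\PP^N$. We recall that over any field
every vector bundle on $\PP^1$ is a direct sum of line bundles; see \cite{HM}
for a proof by matrices.

Let $\shG\subseteq\OO^\ell$ be a subbundle of rank at least $2$. For some
$c\geq1$ the quotient $\OO^\ell/\shG$ is a subbundle of a sum of copies of
$\OO(c)$. Thus $\shG$ is the kernel of a matrix $A$ of forms of degree $c$, and
this remains true after every pull-back. We write
\[
\gamma^*\shG=\OO(-e_1)\oplus\OO(-e_2)\oplus\cdots,\qquad
0\leq e_1\leq e_2\leq\cdots,\qquad\delta=e_2-e_1.
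\]
By a \emph{syzygy along} a vector of polynomials $\varphi(z)$ we mean a vector
$g(z)$ of $\ell$ polynomials with $A(\varphi(z))\,g(z)=0$. The sections of
$(\gamma^*\shG)(k)$ are the syzygies along $\gamma$ of degree at most $k$.

The summand $\OO(-e_1)$ is given by a syzygy $s$ of degree $e_1$ whose entries
are coprime in $K(u)[z]$. (By \emph{coprime} we always mean that there is no
factor common to all entries.) We scale $s$ by an element of $K(u)$ so that its
entries lie in $K[u,z]$ and are coprime there. We write $s(\varphi;z)$ for the
result of substituting the coefficients of $\varphi$ for $u$. All sections of
$(\gamma^*\shG)(e_2-1)$ lie in the first summand, also after an extension of
the field $K(u)$. In other words:

\begin{enumerate}
\item[$(*)$] Let $L\supseteq K$ be a field and let $\varphi\in L[z]^{N+1}$ be
of degree $t$, with coefficients algebraically independent over $K$. Then the
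syzygies along $\varphi$ of degree $<e_2$ are the vectors $h\cdot s(\varphi;z)$
with $h\in L[z]$ and $\deg h<\delta$.
\end{enumerate}

The next lemma says that, if the gap $\delta$ is large, then $s(\gamma;z)$
depends on the curve only through the point $\gamma(z)$. The count in its first
step is the one familiar from Siegel's lemma.

\begin{lemma}\label{descent}
If $\delta^2>c\,\ell\,e_2$, then $s(\gamma;z)=\sigma(\gamma(z),z)$ for a vector
$\sigma\in R[z]^\ell$ with coprime entries.
\end{lemma}

\begin{proof}
Let $\eta(z)=v_0+\dots+v_{t-1}z^{t-1}$ with new vectors of indeterminates
$v_i$, let $w$ be one more indeterminate, and put $L=K(u,v)$. Consider
\[
\gamma_w(z)=\gamma(z)+(z-w)\,\eta(z),\qquad S(z,w)=s(\gamma_w;z).
\]
Replacing $u$ by the coefficients of $\gamma_w$ is an automorphism of
$K[u,v,z,w]$. Hence $(*)$ applies to $\gamma_w$ over the field $L(w)$, and the
entries of $S$ are coprime in $K[u,v,z,w]$, so also in its localization
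$L[z,w]$.
\smallskip

\emph{Step 1: $S$ has degree $<\delta$ in $w$.}
A vector in $L(w)[z]^\ell$ of degree $<e_2$ has $\nu=\ell e_2$ coefficients. To
be a syzygy along $\gamma_w$ is a linear system in these $\nu$ unknowns. Its
matrix has entries in $L[w]$ of degree at most $c$, and its rank is
$\nu-\delta$ by $(*)$. We keep $\nu-\delta$ independent equations and look for
a solution by polynomials in $w$ of degree $<\delta$. Over $L$ this means
$\nu\delta$ unknowns and $(\nu-\delta)(\delta+c)$ homogeneous linear equations.
Since
\[
\nu\delta-(\nu-\delta)(\delta+c)=\delta^2+c\delta-c\nu>0,
\]
there is a nonzero solution in $L[z,w]^\ell$. By $(*)$ it equals $hS$ with
$h\in L(w)[z]$, and $h\in L[z,w]$ because the entries of $S$ are coprime.
Therefore $\deg_wS<\delta$.
\smallskip

\emph{Step 2: we set $w=z$.}
The identity $A(\gamma_w(z))\,S(z,w)=0$ becomes $A(\gamma(z))\,S(z,z)=0$. So
$S(z,z)$ is a syzygy along $\gamma$, and by Step 1 its degree is less than
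$e_1+\delta=e_2$. By $(*)$ it is proportional to $s(\gamma;z)$.

To interpret this, expand in powers of $T-z$:
\[
\gamma(T)=x+\sum_{i=1}^ty_i(T-z)^i,\qquad
(T-z)\,\eta(T)=\sum_{i=1}^ty_i'(T-z)^i.
\]
Here $x=\gamma(z)$. These are unitriangular changes of variables, so that
$K[u,z]=K[x,y,z]$ and $K[u,v,z]=K[x,y,y',z]$. Write
$s(\gamma;z)=\sigma(x,y,z)$. Then $S(z,z)=\sigma(x,y+y',z)$. These two vectors
are proportional and both have coprime entries in $K[x,y,y',z]$, so they differ
by a nonzero constant. Setting $y'=-y$ shows that $\sigma$ does not involve $y$.
\end{proof}

\begin{theorem}\label{balanced}
Let $\shE$ be a semistable vector bundle of rank $r$ and slope $\mu$ on
$\PP^N$. There is a constant $C$, independent of $t$, such that
\begin{equation}\label{estimate}
\gamma^*\shE=\bigoplus_{i=1}^r\OO(-d_i)\qquad\text{with}\qquad
|d_i+t\mu|\leq C\sqrt t\quad\text{for all }i.
\end{equation}
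\end{theorem}

\begin{proof}
The numbers $d_i+t\mu$ do not change when $\shE$ is twisted, so we may assume
that $\shE$ is a subbundle of a trivial bundle $\OO^n$. Then we can order them
as $0\leq d_1\leq\dots\leq d_r$, and the mean value of the $d_i$ is $-t\mu$.
It suffices to show that $d_{q+1}-d_q=O(\sqrt t)$ for $1\leq q<r$.

Take $\shG=\ext q\shE\subseteq\ext q\OO^n=\OO^\ell$, and choose $A$ and $c$ as
above; they do not depend on $t$. For the induced splitting of $\gamma^*\shG$
we have
\[
e_1=d_1+\dots+d_q,\qquad\delta=d_{q+1}-d_q,\qquad
e_2\leq d_1+\dots+d_r=r|\mu|\,t.
\]
So we are done if $\delta^2\leq c\,\ell\,e_2$. Suppose not. Then $d_q<d_{q+1}$,
whence $e_1<-qt\mu$, and Lemma \ref{descent} gives $s=\sigma(\gamma(z),z)$.

Specializing $\gamma(z)$ to $Xz^t$, where $X=(X_0,\dots,X_N)$, shows that
$\sigma(Xz^t,z)$ has degree at most $e_1$ in $z$. Distinct monomials $X^az^j$
go to distinct monomials $X^az^{t|a|+j}$, so $\sigma$ has degree at most
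$e_1/t$ in $X$. Since the entries of $\sigma$ are coprime, $\sigma(X,0)\neq0$.
Let $\tau$ be the homogeneous part of highest degree of $\sigma(X,0)$. Its
degree $k$ satisfies $k\leq e_1/t<-q\mu$.

Up to a scalar, $s$ is the wedge product of the generators of the first $q$
summands of $\gamma^*\shE$. As $z$ and the components of $\gamma(z)$ are
algebraically independent, $\sigma$ satisfies the Pl\"ucker relations and the
equation $A\sigma=0$. Setting $z=0$ and taking the parts of degree $2k$ and
$c+k$, respectively, we get the same for $\tau$. Thus $\tau$ is a nonzero
decomposable section of $(\ext q\shE)(k)$. By Lemma \ref{dictionary}, $\shE$
has a subsheaf of rank $q$ and degree at least $-k>q\mu$, which contradicts
semistability.
\end{proof}

\begin{example}\label{frobenius}
In characteristic $p$ the gaps cannot be bounded independently of $\shE$. Let
$Q=p^e$. The first syzygy of $X^Q,Y^Q,Z^Q$ has degree $2Q>3Q/2$, so the rank
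$2$ bundle $\Syz(X^Q,Y^Q,Z^Q)$ on $\PP^2$ is stable by Lemma \ref{dictionary}.
It is the $e$-th Frobenius pull-back of $\Syz(X,Y,Z)$, which has odd degree on
$\gamma$ for odd $t$. For such $t$ the gap is therefore at least $Q$.
\end{example}

\section{The semistability algorithm and its correctness}\label{correctness}

Only the first paragraph of the following proof depends on Section
\ref{curves}. The remaining arguments are standard, and versions of them appear
in \cite{KK}.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\shE$ be semistable. A nonzero section of $(\ext q\shE)(k)$ does not
vanish at the generic point, so its pull-back under $\gamma$ is nonzero. Hence
one of the summands $\OO(tk-d_{i_1}-\dots-d_{i_q})$ of the pull-back has
nonnegative degree, and \eqref{estimate} gives
\[
tk\geq-qt\mu-qC\sqrt t.
\]
Dividing by $t$ and letting $t\to\infty$, we obtain $k\geq-q\mu$.

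Conversely, a subsheaf $\shF$ of rank $q$ has $-\deg\shF\geq\alpha_q$ by Lemma
\ref{dictionary}. So $\alpha_q\geq-q\mu$ implies $\mu(\shF)\leq\mu$, and
likewise with strict inequalities.
\smallskip

(2) Write \eqref{presentation} as $0\to\shE\to\shP\to\shQ\to0$. The matrix
$\shM_q$ describes the map $\ext q\shP\to\ext{q-1}\shP\otimes\shQ$ given by
\[
p_1\wedge\dots\wedge p_q\longmapsto\sum_k(-1)^{k-1}\,
p_1\wedge\dots\wedge\widehat{p_k}\wedge\dots\wedge p_q\otimes\shM(p_k).
\]
Locally, choose a basis of $\shP$ whose first $r$ vectors span $\shE$ and whose
last $m$ vectors map to a basis of $\shQ$. The components of our map are then
the contractions with the last $m$ dual basis vectors. They annihilate an
element exactly when none of its monomials contains one of the last $m$ basis
vectors. So the kernel is $\ext q\shE$, and by left exactness of global
sections $\ker\shM_q=\bigoplus_k\Gamma(\PP^N,(\ext q\shE)(k))$.
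\smallskip

(3) Dualize \eqref{presentation}. Since $N\geq2$, line bundles have no first
cohomology, and so $\bigoplus_k\Gamma(\PP^N,\shE^*(k))$ is the cokernel of the
transposed matrix $\bigoplus_jR(-b_j)\to\bigoplus_iR(-a_i)$. All entries of
this matrix lie in $(X_0,\dots,X_N)$, so the cokernel has initial degree $a_n$.
From $\ext{r-1}\shE\cong\shE^*(r\mu)$ we get $\alpha_{r-1}=a_n-r\mu$. Thus the
condition $\alpha_{r-1}\geq-(r-1)\mu$, which is automatic for $r=1$, is
equivalent to $a_n\geq\mu$. Now apply (1).
\end{proof}

The kernel of a matrix over $R$ can be computed with Gr\"obner bases. So Theorem
\ref{main} says that the following procedure always gives the right answer.

\begin{algorithm}[Kaid--Kasprowitz]
\mbox{}

\noindent\underline{Input:} A presentation \eqref{presentation} in which no
entry of $\shM$ is a nonzero constant.

\noindent\underline{Output:} TRUE if $\shE$ is semistable, and FALSE otherwise.
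\begin{enumerate}
\item Put $r=n-m$ and $\mu=(\sum a_i-\sum b_j)/r$. If $a_n<\mu$, return FALSE.
\item For $q=1,\dots,r-2$ compute the initial degree $\alpha_q$ of
$\ker\shM_q$. If $\alpha_q<-q\mu$, return FALSE.
\item Return TRUE.
\end{enumerate}
\end{algorithm}

The version in \cite{KK} runs the test for $q=1$ also when $r\leq2$. This does
not affect the answer, by Theorem \ref{main}(1) for $r=2$ and because
$\alpha_1=-\mu$ for $r=1$.

The result from which the original proof starts is now a consequence.

\begin{corollary}
On $\PP^N$, in any characteristic, tensor products, exterior powers and
symmetric powers of semistable vector bundles are semistable.
\end{corollary}

\begin{proof}
These operations commute with $\gamma^*$, and they preserve an estimate of the
form \eqref{estimate}, because degrees of line bundles and slopes both add. The
first paragraph of the proof of Theorem \ref{main} uses only this estimate. So
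every bundle which satisfies it has $\alpha_q\geq-q\mu$ for all $q$, and is
semistable.
\end{proof}

\section{The syzygy bundle of five quadrics}\label{quadrics}

The stability of the explicit bundle below is \cite[Proposition 8.2]{KK}, where
it is derived from CoCoA computations. The general criterion is due to
I. Coand\u{a} \cite[Example 1.3]{Coanda}, who proves it with cohomology. It
also follows directly from Lemma \ref{dictionary}.

\begin{proposition}
Let $R=K[X,Y,Z]$ and let $\lambda\colon R_2\to K$ be a linear form such that
the pairing $(f,g)\mapsto\lambda(fg)$ on $R_1$ is nondegenerate. Then the
syzygy bundle of a basis of $W=\ker\lambda$ is stable. In particular this holds
for $\Syz(X^2-Y^2,X^2-Z^2,XY,XZ,YZ)$ and for five generic quadrics.
\end{proposition}

\begin{proof}
Evaluation at a point gives a pairing of rank $1$, so $W$ has no base point.
Hence $\shE=\ker(W\otimes\OO\to\OO(2))$, a twist of the syzygy bundle, has rank
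$4$ and slope $-1/2$. If it is not stable, Lemma \ref{dictionary} gives a
nonzero decomposable section $\tau\in\ext qW\otimes R_k$ of $(\ext q\shE)(k)$
with $1\leq q\leq3$ and $k\leq q/2$. No nonzero $g\in W$ satisfies
$g\wedge\tau=0$, since $g$ does not lie in the generic fiber of $\shE$. This
excludes $k=0$. So $k=1$, $q\geq2$ and $\tau=X\tau_1+Y\tau_2+Z\tau_3$, where
all linear combinations of the $\tau_i$ are decomposable.

The nonzero $\tau_i$ define $q$-dimensional subspaces $W_i\subset W$ whose
total intersection is zero. By the usual description of lines on a
Grassmannian, any two of them meet in dimension at least $q-1\geq1$. So there
are three distinct $W_i$, and $W_1\cap W_3$ and $W_2\cap W_3$ are nonzero
hyperplanes of $W_3$ with zero intersection. It follows that $q=2$ and that
$W_3$ lies in the three-dimensional space $U=W_1+W_2$. In a basis
$g_1,g_2,g_3$ of $U$ we have
\[
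\tau=l_1\,g_2\wedge g_3+l_2\,g_3\wedge g_1+l_3\,g_1\wedge g_2
\]
with linear forms $l_i$. The equation $\shM_2\tau=0$ says that $l_ig_j=l_jg_i$
for all $i,j$. Thus $g_i=fl_i$ for a rational function $f$. The $l_i$ are
linearly independent because the $g_i$ are, so $f$ is a linear form and
$fR_1=U\subseteq\ker\lambda$. This contradicts nondegeneracy.

The five listed quadrics span the kernel of the sum of the coefficients of
$X^2,Y^2,Z^2$. For this $\lambda$ the pairing has the identity matrix. Since
nondegeneracy is an open condition, the generic case follows.
\end{proof}

\end{document}
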